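\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\diag}{\mathrm{diag}}

\title{Spontaneous CP violation in extended Higgs sectors:\\ three doublets versus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vacuum of an $N$-Higgs-doublet model conserves CP if the potential can be made real in a Higgs basis. We show that, for potentials with a real basis, this test is necessary as well as sufficient precisely when $N\le3$. We then determine all symmetry groups, finite or continuous, that forbid explicit CP violation with three doublets, and prove that all their neutral stationary points pass the test, apart from one accidental flat direction. Branco and Ivanov conjectured that a symmetry forbids spontaneous CP violation if and only if it forbids explicit CP violation. Both implications are false. For every $N\ge4$ there is a finite group that makes the potential real while its global minima violate CP. For $N=7$ there is one that allows explicit but not spontaneous CP violation.
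\end{abstract}

\section{Introduction}

Models with several Higgs doublets can violate CP through their couplings or through their vacuum \cite{Lee,Weinberg,Branco80}. With $N$ doublets (NHDM) the potential is
\begin{equation}
V=Y_{ab}\,\Phi_a^\dagger\Phi_b+\tfrac12 Z_{abcd}\,(\Phi_a^\dagger\Phi_b)(\Phi_c^\dagger\Phi_d),\qquad Z_{abcd}=Z_{cdab}.
\end{equation}
Its many parameters are usually restricted by a family symmetry. Complex vacuum expectation values (vevs) then need not signal CP violation, since the symmetry may undo the effect of complex conjugation.

Ogreid, Osland and Rebelo \cite{OOR17,OOR18} proposed a test for this situation. One goes to a Higgs basis and tries to make the potential real with the remaining $U(N-1)$ freedom. They showed in this way that two complex vacua of the $S_3$-symmetric 3HDM conserve CP.

Two questions remain. Does a failure of the test prove that CP is broken? And when does the symmetry group alone guarantee a CP-conserving vacuum? The second question is the subject of a conjecture by Branco and Ivanov \cite{BI}. For both, we find that three doublets behave differently from four. The results are stated at the end of Section 2. Sections 3 and 4 treat the 3HDM, and Sections 5 and 6 give the counterexamples. We consider only the tree-level scalar potential.

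\section{Identifying CP violation}

We write $n_a=\Phi_a^\dagger\Phi_a$, and $\langle\Phi_a\rangle=(0,w_a)^T$ with $w\neq0$ for a neutral vacuum. Let $K$ denote complex conjugation. A CP transformation is an antiunitary map $T=UK$ with $U\in U(N)$. The potential conserves CP if some $T$ leaves it invariant. The vacuum conserves CP if such a $T$ also satisfies \cite{BGG}
\begin{equation}\label{fix}
Tw=w .
\end{equation}
It is enough that $T$ fix the ray of $w$, since multiplying $T$ by a phase changes neither its action on $V$ nor $T^2$. Every symmetry preserves the eigenspaces of $Y$.

A Higgs basis is one in which $w=(|w|,0,\dots,0)$. We call it real if all coefficients of $V$ are real in it. \emph{A real Higgs basis exists if and only if some CP symmetry obeys (\ref{fix}) and $T^2=1$.} Indeed, the fixed vectors of such a $T$ contain an orthonormal basis starting with $w/|w|$, and $T=K$ in that basis. The converse is clear.

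For the 2HDM, complete sets of CP-odd invariants are known \cite{LS,BRS,GH}. For more doublets, conditions for the existence of a real basis were given in Refs.~\cite{Nishi,PS}. A real basis is not necessary for CP conservation: Ivanov and Silva \cite{IS} found a 3HDM whose only CP symmetries have order four (CP4), see also Refs.~\cite{INST,HOOR}. For this reason Ref.~\cite{OOR17} warns that such cases must be excluded separately when the test fails. That model has no real basis to begin with. It leaves open whether a \emph{real} potential, the usual setting for spontaneous CP violation, can have a CP-conserving vacuum that fails the test.

Let now $G\subset U(N)$ be a family symmetry group. We say that $G$ forbids explicit CP violation if every $G$-invariant potential conserves CP. The conjecture of Ref.~\cite{BI} has two parts:
\begin{itemize}
\item[(I)] If $G$ forbids explicit CP violation, it forbids spontaneous CP violation.
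\item[(II)] If $G$ allows explicit CP violation, some CP-conserving $G$-invariant potential violates CP spontaneously.
\end{itemize}
Ivanov and Nishi \cite{IN} observed this pattern for the minima of all finite realizable groups of the 3HDM, which had been classified in Ref.~\cite{IV}. Branco and Ivanov proved it for rephasing groups and any $N$, with explicit violation understood to occur in the neutral part of the potential; see also Ref.~\cite{HS}. They left non-abelian groups open, and we know of no later resolution. The restriction to the neutral part will not affect our conclusions.

We prove the following.
\begin{itemize}
\item[\bf A.] Let $N\le3$ and let $V$ have a real basis. A neutral vacuum conserves CP if and only if it has a real Higgs basis. For every $N\ge4$ there is a real potential whose global minima conserve CP but have no real Higgs basis.
\item[\bf B.] For $N=3$, a group forbids explicit CP violation if and only if each of its invariant potentials has a $\mathbb Z_4$ or $A_4$ symmetry of the form given in Section 4. Every neutral stationary point then has a real Higgs basis. The only possible exception is a flat direction on one hypersurface of the $A_4$ parameter space, and this direction passes through points that do have a real Higgs basis.
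\item[\bf C.] For every $N\ge4$ there is a finite group all of whose invariant potentials have a real basis, and for which, on an open set of parameters, every global minimum violates CP and has no massless physical scalar. Thus (I) is false.
\item[\bf D.] For $N=7$ there is a finite group that allows explicit CP violation in the neutral sector but no spontaneous CP violation. Thus (II) is false.
\end{itemize}

\section{The Higgs-basis test with two and three doublets}

Let $V$ be real, and let $J$ be a CP symmetry with $Jw=w$. We must find one that also squares to the identity. In a Higgs basis $J=(1\oplus u)K$ with $u\in U(N-1)$, and $J^2=1\oplus uu^*$. For $N=2$ this already gives $J^2=1$.

For $N=3$ we have $\det(uu^*)=1$, so the eigenvalues of $J^2$ are $1,e^{i\alpha},e^{-i\alpha}$. If $\alpha/2\pi$ is irrational, the powers of $J^2$ are dense in a circle group. Its elements are symmetries that fix $w$ and commute with $J$. One of them satisfies $h^2=J^{-2}$, and $Jh$ is the required transformation.

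If $\alpha/2\pi$ is rational, we replace $J$ by an odd power of order $2^k$. Only $k\ge2$ needs attention, and then $e^{i\alpha}\ne1$. Any ray fixed by $J$ consists of fixed vectors of $J^2$, since $Jx=cx$ implies $J^2x=|c|^2x=x$. Therefore
\begin{equation}\label{unique}
\text{the ray of $w$ is the only ray in $\mathbb C^3$ fixed by $J$.}
\end{equation}

Let $\Gamma$ be the compact group of all unitary and antiunitary symmetries of $V$, and let $M\subset\mathbb{CP}^2$ be the $\Gamma$-orbit of the ray of $w$. Suppose first that $M$ is finite. By (\ref{unique}), $J$ arranges all points of $M$ but one in cycles of even length, so $M$ has an odd number of points. The involution $K\in\Gamma$ must then fix one of them.

In general $M$ is a compact manifold. If a group of order $2^k$ acts smoothly on a compact manifold, the manifold and the fixed set have the same Euler characteristic modulo 2 \cite{Bredon}. Applying this to $J$ and then to $K$ gives
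\begin{equation}
1=\chi(M^J)\equiv\chi(M)\equiv\chi(M^K)\pmod 2 .
\end{equation}
So again $K$ fixes the ray of some $\gamma w$ with $\gamma\in\Gamma$. Then $T=\gamma^{-1}K\gamma$ is a CP symmetry with $T^2=1$ that fixes the ray of $w$. This proves the first part of A. For a real 3HDM potential, the check for higher-order CP called for in Ref.~\cite{OOR17} is never needed.

\section{Symmetries that enforce CP conservation in the 3HDM}

For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put
\begin{equation}
P_i=(\Phi_j^\dagger\Phi_k)^2,\qquad Q_i=(\Phi_j^\dagger\Phi_i)(\Phi_k^\dagger\Phi_i).
\end{equation}
Let $V_0$ stand for any real combination of $n_a$, $n_an_b$ and $|\Phi_a^\dagger\Phi_b|^2$. If a diagonal group acts on the doublets by three different characters, the only phase-sensitive terms it can allow are the $P_i$, the $Q_i$ and their conjugates. The general potential invariant under the $\mathbb Z_4$ generated by $\diag(1,i,-i)$ is
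\begin{equation}\label{Z4}
V=V_0+(\alpha P_1+\beta Q_1+\hc).
\end{equation}
The general potential invariant under the $A_4$ of sign flips and cyclic permutations is
\begin{align}\label{A4}
V={}&m^2\sum_a n_a+\lambda\Big(\sum_a n_a\Big)^2+\lambda'\sum_{a<b}\big(n_an_b-|\Phi_a^\dagger\Phi_b|^2\big)\nonumber\\
&+\rho\sum_a n_a^2+\big[c\,(P_1+P_2+P_3)+\hc\big].
\end{align}
Both have a real basis \cite{IV}. For (\ref{Z4}) it is reached by rephasing. The potential (\ref{A4}) is invariant under $K$ combined with $\Phi_2\leftrightarrow\Phi_3$.

\subsection{Reduction to two potentials}

We claim that every $G\subset U(3)$ satisfies one of the following:
\begin{itemize}
\item[(i)] Up to overall phases and a change of basis, $G$ is contained in $\{\diag(1,1,e^{i\theta})\}$, in the group of sign flips, or in $\Delta(54)$.
\item[(ii)] Every $G$-invariant potential takes the form (\ref{Z4}) or (\ref{A4}) in some basis.
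\end{itemize}
Here $\Delta(54)$ is generated, up to phases, by the permutations and $\diag(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$. For finite realizable groups the claim can be read off from Ref.~\cite{IV}, and continuous groups are catalogued in Ref.~\cite{VI}. We give a direct proof for all groups. We may assume that $G$ is closed and contains the overall phases.

\subsubsection{Three singlets}

Let $G$ be diagonal, with characters $\chi_1,\chi_2,\chi_3$. If two of them coincide, (i) holds, so let them be distinct. If two of the $P_i$ are allowed, then $\chi_1^2=\chi_2^2=\chi_3^2$ and $G$ consists of sign flips. If two of the $Q_i$ are allowed, $G$ is generated by $\diag(1,\omega,\omega^2)$. Both cases fall under (i).

The terms $Q_i$ and $P_j$ with $j\ne i$ cannot both be allowed. For example, $Q_1$ and $P_3$ would give $\chi_2\chi_3=\chi_1^2=\chi_2^2$. What remains is at most one pair $P_i,Q_i$, which is (\ref{Z4}).

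\subsubsection{A singlet and a doublet}

Let $G$ act irreducibly on $(\Phi_2,\Phi_3)$, in a representation $\mathbf 2$. We use the overall phase to make it act trivially on $\Phi_1$. Let $r_i$ be the bilinears of $(\Phi_2,\Phi_3)$ formed with the Pauli matrices $\sigma_i$. By Schur's lemma, the only possible terms that are not $U(2)$-invariant are
\begin{equation}
\Lambda_{ij}r_ir_j,\qquad S_{ab}(\Phi_1^\dagger\Phi_a)(\Phi_1^\dagger\Phi_b),\qquad C_{abc}(\Phi_1^\dagger\Phi_a)(\Phi_c^\dagger\Phi_b)
\end{equation}
and their conjugates, with $a,b,c\in\{2,3\}$.

If $G$ preserves a non-zero symmetric matrix $S$ up to a factor, then $S^\dagger S$ commutes with $G$ and is a multiple of the identity. By Takagi's factorization, we can then choose an orthonormal basis with $S\propto1$, or one with $S\propto\sigma_1$.

Suppose that $G$ allows $C\neq0$. Since the antisymmetric square of $\mathbf 2$ is one-dimensional, the symmetric square must be $\mathbf 2\oplus\mathbf 1'$. Bringing the tensor that spans $\mathbf 1'$ to the form $\sigma_1$, we see that every element of $G$ is diagonal or antidiagonal. The diagonal subgroup has characters $\chi_2\ne\chi_3$, which the antidiagonal elements exchange, and $\{\chi_2^2,\chi_3^2\}=\{\chi_2,\chi_3\}$. The option $\chi_2^2=\chi_2$ would make both trivial. Hence $\chi_3=\chi_2^2$ and $\chi_2=\chi_3^2$, and the diagonal subgroup is generated by $\diag(\omega,\omega^2)$. The square of an antidiagonal element is a scalar in this subgroup, so it equals 1. After a rephasing, $G=S_3\subset\Delta(54)$.

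Suppose instead that $C=0$. If $S=0$, we diagonalize $\Lambda$ by an $SU(2)$ rotation. If $S\ne0$, we take $S\propto1$, so that $G\subset O(2)$ and $r_2$ transforms with the determinant. No combination $\sigma$ of $\sigma_1$ and $\sigma_3$ transforms in the same way, for otherwise $\sigma\sigma_2$ would commute with $G$. Thus $\Lambda_{12}=\Lambda_{23}=0$, and an $O(2)$ rotation diagonalizes $\Lambda$. In either case $V$ is now invariant under
\begin{equation}\label{rot}
\Phi_1\to\Phi_1,\qquad\Phi_2\to\Phi_3,\qquad\Phi_3\to-\Phi_2 .
\end{equation}
This map has eigenvalues $1,i,-i$, so $V$ can be brought to the form (\ref{Z4}).

\subsubsection{A triplet}

Let $G$ be irreducible, and suppose first that it permutes three orthogonal axes. Its diagonal subgroup then has three different characters. Otherwise, by transitivity, that subgroup would be scalar, and $G$ would have an abelian subgroup of index at most two, which excludes a three-dimensional irreducible representation.

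By cyclic symmetry and Section 4.1.1, an invariant potential contains all three $P_i$ and no $Q_i$, or all three $Q_i$ and no $P_i$, or neither. The three coefficients have equal moduli, and a rephasing makes them equal. If the $Q_i$ occur in some invariant potential, $G$ preserves $Q_1+Q_2+Q_3$ and lies in $\Delta(54)$. Otherwise every invariant potential has the form (\ref{A4}).

It remains to consider primitive groups. The finite primitive subgroups of $PU(3)$ are $A_5$, $A_6$, $PSL(2,7)$ and the three Hessian groups, of orders 36, 72 and 216 \cite{MBD}. The Hessian groups contain the $3\times3$ Fourier matrix, whose eigenvalues are proportional to $(1,i,-i)$, so they give (\ref{Z4}). The other three contain $A_4$. In odd dimension the Klein subgroup of $A_4$ lifts to commuting matrices, and hence to sign flips. An element of order three permutes their axes, and we obtain (\ref{A4}).

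Finally, let $G$ be primitive and infinite modulo phases. By Clifford's theorem its identity component is irreducible, and so contains $SO(3)$ and the rotation (\ref{rot}). This proves the claim.

The three groups in (i) are those of the general 2HDM with a decoupled heavy doublet, of Weinberg's model, and of the model of geometrical CP violation. Each is known to allow explicit CP violation in the neutral sector, as well as spontaneous CP violation \cite{Lee,Weinberg,Branco80,BGG,BI,IN}. Hence the groups that forbid explicit CP violation are exactly those in (ii), and part (II) of the conjecture holds for $N=3$.

\subsection{The vacua of the $\mathbb Z_4$ potential}

We follow the phase counting of Refs.~\cite{IN,BI}, but treat all stationary points. Rephase the doublets so that all $w_a\ge0$. The phases $\xi_a$ of the fields enter (\ref{Z4}) through the independent combinations $2(\xi_3-\xi_2)$ and $2\xi_1-\xi_2-\xi_3$.
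\begin{itemize}
\item If no vev vanishes, stationarity in these combinations makes $\alpha$ and $\beta$ real.
\item If only $w_1$ vanishes, stationarity makes $\alpha$ real. We rephase $\Phi_1$ to make $\beta$ real.
\item If only $w_3$ vanishes, $\partial V/\partial w_3^*=\beta w_1^2w_2$ forces $\beta=0$. We rephase $\Phi_3$ to make $\alpha$ real. The case $w_2=0$ is the same.
\item If two vevs vanish, rephasing those two doublets makes both coefficients real.
\end{itemize}
In every case $K$ is a symmetry that fixes $w$, so a real Higgs basis exists.

The vacua C-III-c and C-IV-e of Ref.~\cite{OOR18} both require the coupling called $\lambda_4$ there to vanish. The $S_3$ potential is then invariant under (\ref{rot}), with $\Phi_1$ the singlet. Their CP conservation, and the absence of spontaneous CP violation for $\lambda_4=0$ found in Ref.~\cite{ECOOR}, follow without using the form of the vevs.

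\subsection{The vacua of the $A_4$ potential}

The global minima of (\ref{A4}) were found in Ref.~\cite{DIK}. Again we need all stationary points. If $c^3$ is real, a rephasing makes $c$ real. Then (\ref{rot}) is a symmetry and Section 4.2 applies. We therefore assume $\sin\Delta\ne0$, where $\Delta=3\arg c$.

Rephase so that $w_a\ge0$, and put $x_a=w_a^2$. The coefficient of $P_i$ becomes $|c|e^{i\varphi_i}$, with $\varphi_1+\varphi_2+\varphi_3=\Delta$ modulo $2\pi$. If for some $j\ne k$
\begin{equation}\label{pair}
\varphi_j=\varphi_k\quad\text{and}\quad x_j=x_k,
\end{equation}
then $K$ combined with $\Phi_j\leftrightarrow\Phi_k$ is a CP symmetry of order two that fixes $w$. The stationarity conditions are
\begin{gather}
x_2x_3\sin\varphi_1=x_3x_1\sin\varphi_2=x_1x_2\sin\varphi_3,\label{ph}\\
\rho\,x_i+|c|\,(x_j\cos\varphi_k+x_k\cos\varphi_j)=q\qquad\text{whenever }x_i\ne0,\label{rad}
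\end{gather}
with $q=-m^2/2-\lambda\sum_ax_a$.

If no vev vanishes, (\ref{ph}) gives $\sin\varphi_i=t\,x_i$, and $t\ne0$ because $\sin\Delta\neq0$. Multiplying (\ref{rad}) by $t$ gives $\rho\sin\varphi_i+|c|\sin(\Delta-\varphi_i)=qt$, that is,
\begin{equation}
(\rho-|c|\cos\Delta)\sin\varphi_i+|c|\sin\Delta\,\cos\varphi_i=qt,\qquad i=1,2,3 .
\end{equation}
The three points $e^{i\varphi_i}$ thus lie on one straight line, which meets the unit circle at most twice. Two of the $\varphi_i$ coincide, and so do the corresponding $x_i$. This is (\ref{pair}).

If two vevs vanish, (\ref{pair}) is reached by rephasing one of those doublets. If only $w_3$ vanishes, we rephase $\Phi_3$ so that $\varphi_1=\varphi_2$. Equation (\ref{ph}) gives $\cos\varphi_3=\epsilon=\pm1$, and (\ref{rad}) gives
\begin{equation}
(\rho-\epsilon|c|)(x_1-x_2)=0 .
\end{equation}
Either (\ref{pair}) holds, or $\rho=\epsilon|c|$. In the latter case all points with the same $x_1+x_2$ and $\varphi_3$ are stationary and degenerate, including the one with $x_1=x_2$. This is the flat direction mentioned in B, whose proof is now complete.

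In particular, part (I) holds for $N=3$ in the following sense: every stationary value of $V$ on neutral configurations is attained at a CP-conserving point, and every neutral stationary point without a massless scalar conserves CP.

\section{Two non-trivial 4HDM cases}

\subsection{A real potential whose vacuum preserves only CP4}

Take $0<v_1<v_2$, $M^2>0$ and $0<\kappa\le1/3$. Up to a constant, let
\begin{align}\label{V1}
V={}&(n_1-v_1^2)^2+(n_2-v_2^2)^2+\big(n_1n_2-|\Phi_1^\dagger\Phi_2|^2\big)+(\mathrm{Re}\,\Phi_1^\dagger\Phi_2)^2\nonumber\\
&+(n_3+n_4)(M^2+n_1+n_2+n_3+n_4)+\kappa(F+F^\dagger),\\
F={}&(\Phi_1^\dagger\Phi_3)^2-(\Phi_1^\dagger\Phi_4)^2+2(\Phi_2^\dagger\Phi_3)(\Phi_2^\dagger\Phi_4)\nonumber\\
&+(\Phi_1^\dagger\Phi_3)(\Phi_2^\dagger\Phi_3)+(\Phi_1^\dagger\Phi_4)(\Phi_2^\dagger\Phi_4).
\end{align}
All coefficients are real. The Cauchy--Schwarz inequality gives
\begin{equation}
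|F|\le(n_1+n_2+\sqrt{n_1n_2})(n_3+n_4)\le\tfrac32(n_1+n_2)(n_3+n_4).
\end{equation}
Hence $V\ge0$, and up to gauge transformations equality holds exactly at
\begin{equation}
w=(v_1,\pm iv_2,0,0).
\end{equation}

Since $Y=\diag(-2v_1^2,-2v_2^2,M^2,M^2)$, a CP symmetry that fixes $w$ must have the form
\begin{equation}
T=\big(\diag(1,-1)\oplus u\big)K,\qquad u\in U(2).
\end{equation}
Any such $T$ preserves all terms of (\ref{V1}) except possibly the last. The coefficients of $\Phi_1^\dagger\Phi_1^\dagger$, $\Phi_2^\dagger\Phi_2^\dagger$ and $\Phi_1^\dagger\Phi_2^\dagger$ in $F$ are the bilinear forms $\sigma_3$, $\sigma_1$ and $1$ in $(\Phi_3,\Phi_4)$. So $T$ is a symmetry if and only if
\begin{equation}
u^T\sigma_3u=\sigma_3,\qquad u^T\sigma_1u=\sigma_1,\qquad u^Tu=-1 .
\end{equation}
By the last condition, the first two say that $u$ anticommutes with $\sigma_3$ and $\sigma_1$. The solutions are $u=\pm\sigma_2$, and for both
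\begin{equation}
T^2=\diag(1,1,-1,-1).
\end{equation}
The vacuum therefore conserves CP but has no real Higgs basis. All CP symmetries of order two are spontaneously broken, while a CP4 survives. The parity argument of Section 3 fails because $T$ fixes both minima, which $K$ exchanges.

For $N>4$ we add $\sum_{a>4}(M_a^2n_a+n_a^2)$, with distinct $M_a^2>M^2$. The new vevs vanish. Every CP symmetry restricts to one of (\ref{V1}), and every CP symmetry of (\ref{V1}) extends. This completes the proof of A.

\subsection{A symmetry that forbids explicit but not spontaneous CP violation}

Let $G$ be generated by the sign flips of the four doublets and by
\begin{equation}
\tau:\ (\Phi_1,\Phi_2,\Phi_3,\Phi_4)\to(\Phi_2,\Phi_1,\Phi_3,i\Phi_4).
\end{equation}
Modulo phases it is non-abelian of order 16. The sign flips leave $(\Phi_a^\dagger\Phi_b)^2$ as the only phase-sensitive terms. Then $\tau$ removes $(\Phi_3^\dagger\Phi_4)^2$ and makes the coefficient of $(\Phi_1^\dagger\Phi_2)^2$ real. The general invariant potential is
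\begin{align}\label{V2}
V=V_0+\Big\{&\lambda(\Phi_1^\dagger\Phi_2)^2+\mu\big[(\Phi_3^\dagger\Phi_1)^2+(\Phi_3^\dagger\Phi_2)^2\big]\nonumber\\
&+\nu\big[(\Phi_4^\dagger\Phi_1)^2-(\Phi_4^\dagger\Phi_2)^2\big]+\hc\Big\},
\end{align}
with $\lambda$ real and $V_0$ symmetric under $1\leftrightarrow2$. Rephasing $\Phi_3$ and $\Phi_4$ makes $\mu$ and $\nu$ real. Thus $G$ forbids explicit CP violation, in both the neutral and the charged sector.

\subsubsection{The condition for a CP-violating vacuum}

Assume that $\mu\nu\ne0$ and that $Y_{11}$, $Y_{33}$, $Y_{44}$ are distinct. Every CP symmetry then has the form $T=(u\oplus e^{i\theta_3}\oplus e^{i\theta_4})K$ with $u\in U(2)$. Invariance of the $\mu$ and $\nu$ terms requires $u^Tu\propto1$ and $u^T\sigma_3u\propto\sigma_3$. Hence $u^{-1}\sigma_3u\propto\sigma_3$, so $u$ is diagonal or antidiagonal, and its two non-zero entries agree up to a sign.

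Let $w_1w_2\ne0$, and put $z_a=w_a^2$, $x_a=|z_a|$ and $\theta=\arg(z_2/z_1)$. For antidiagonal $u$, the condition $Tw=w$ implies $x_1=x_2$. For diagonal $u$, it implies that $z_2/z_1$ is real. So the vacuum violates CP whenever
\begin{equation}\label{cpv}
(x_1-x_2)\sin\theta\ne0 .
\end{equation}

\subsubsection{The global minimum}

Choose positive parameters with $\ell_-<\ell_+<\ell_0<\sqrt{\ell_+^2+\ell_-^2}$, and let
\begin{align}\label{V3}
V={}&(n_1+n_2-\ell_0)^2+(n_3-\ell_+)^2+(n_4-\ell_-)^2+\sum_{a<b}\big(n_an_b-|\Phi_a^\dagger\Phi_b|^2\big)\nonumber\\
&+\big\|\Phi_1\Phi_1^T+\Phi_2\Phi_2^T-\Phi_3\Phi_3^T\big\|^2+\big\|\Phi_1\Phi_1^T-\Phi_2\Phi_2^T-\Phi_4\Phi_4^T\big\|^2 ,
\end{align}
where $\|X\|^2=\mathrm{tr}\,X^\dagger X$. We have $\mathrm{tr}\,[(\Phi_a\Phi_a^T)^\dagger\Phi_b\Phi_b^T]=(\Phi_a^\dagger\Phi_b)^2$. So, up to a constant, this is (\ref{V2}) with $\lambda=0$, $\mu=\nu=-1$ and $Y=-2\,\diag(\ell_0,\ell_0,\ell_+,\ell_-)$.

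Every term of (\ref{V3}) is non-negative. The sum over $a<b$ equals $\sum|\det(\Phi_a,\Phi_b)|^2$, and vanishes only on neutral configurations. The other terms then vanish exactly when
\begin{equation}\label{zero}
z_3=z_1+z_2,\quad z_4=z_1-z_2,\quad x_1+x_2=\ell_0,\quad |z_1\pm z_2|=\ell_\pm .
\end{equation}
These equations describe a parallelogram with given perimeter and diagonals. They are solved by
\begin{equation}
(x_1-x_2)^2=\ell_+^2+\ell_-^2-\ell_0^2>0,\qquad
\cos\theta=\frac{\ell_+^2-\ell_-^2}{2\ell_0^2-\ell_+^2-\ell_-^2}\in(0,1).
\end{equation}
Every global minimum therefore satisfies (\ref{cpv}) and violates CP. For example, $(\ell_0,\ell_+,\ell_-)=(11,9,7)$ gives $\{x_1,x_2\}=\{4,7\}$ and $\cos\theta=2/7$.

The example is not fine-tuned. At a zero of a sum of squares, the null vectors of the Hessian are the variations that keep each squared quantity zero to first order. The determinants allow only the charged Goldstone direction and neutral variations. For the latter, (\ref{zero}) fixes $\delta z_3$ and $\delta z_4$, and requires
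\begin{equation}
\delta(x_1+x_2)=\delta(x_1^2+x_2^2)=\delta(x_1x_2\cos\theta)=0 .
\end{equation}
By (\ref{cpv}) this gives $\delta x_1=\delta x_2=\delta\theta=0$, which leaves only the overall phase. All physical scalars are thus massive.

The quartic part of (\ref{V3}) is strictly positive, so after a small change of the parameters in (\ref{V2}) the global minima stay close to the old ones. By the implicit function theorem there is exactly one stationary gauge orbit near each old minimum. It is neutral, because the same theorem applies within the neutral configurations. The conditions of Section 5.2.1 and the positivity of the masses are open, so they continue to hold.

For $N>4$, give each further doublet its own $\mathbb Z_3$ rephasing symmetry. It then enters only $V_0$, and every invariant potential still has a real basis. Adding $\sum_{a>4}(M_a^2n_a+n_a^2)$ to (\ref{V3}), with distinct $M_a^2>0$, leaves the argument unchanged. This proves C. By Section 4, four is the smallest number of doublets for which it can happen.

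\section{A 7HDM with explicit but no spontaneous CP violation}

Label seven doublets by $k\in\mathbb F_7$, and let $\eta=e^{2\pi i/7}$. For $p=(p_1,p_2)\in\mathbb F_7^2$, define
\begin{equation}
D_p\,e_k=\eta^{4p_1p_2+p_2k}\,e_{k+p_1}.
\end{equation}
These 49 matrices form an orthogonal basis of all $7\times7$ matrices, with $D_p^\dagger=D_{-p}$ and $D_pD_q=\eta^{p_2q_1-p_1q_2}D_qD_p$. Modulo phases they form a group $E$ of order 49.

We use the standard description of its normalizer \cite{Appleby}. For each $g\in SL(2,7)$ there is a unitary $U_g$ with $U_gD_pU_g^\dagger=D_{gp}$. Any transformation that normalizes $E$ sends $D_p$ to a multiple of $D_{gp}$ for some matrix $g$. Here $\det g=1$ if it is unitary, and $\det g=-1$ if it is antiunitary. The unitary ones with $g=1$ form $E$ itself.

Let $\mathcal S$ consist of the 24 non-zero vectors on the four lines of slopes $0,1,3,\infty$, and let $\mathcal S'$ consist of the other 24. Under permutations of the four lines their cross-ratio takes only the two values $3$ and $5$. Their stabilizer in $PGL(2,7)$ is therefore $A_4$. This group has no subgroup of index two, so every matrix preserving $\mathcal S$ has a square determinant. Since $-1$ is not a square modulo 7,
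\begin{equation}\label{chiral}
\text{no matrix of determinant $-1$ preserves $\mathcal S$.}
\end{equation}
The stabilizer $H$ of $\mathcal S$ in $SL(2,7)$ has order 24. It acts freely on non-zero vectors, because a non-trivial element of $SL(2,7)$ fixing such a vector has order 7. Its orbits are thus $\mathcal S$ and $\mathcal S'$.

Let $G$ be generated by the $D_p$ and the $U_g$ with $g\in H$, and put $R_p=\Phi^\dagger D_p\Phi$. Invariance under $E$ allows only $R_0$ and the $|R_p|^2$, so the general invariant potential is
\begin{equation}\label{V7}
V=m^2R_0+\lambda R_0^2+\kappa\sum_{p\in\mathcal S}|R_p|^2+\kappa'\sum_{p\in\mathcal S'}|R_p|^2 .
\end{equation}
For $\kappa=\kappa'$ it is $U(7)$-invariant. Any vacuum can then be made real by a symmetry, and so conserves CP.

We show that for $\kappa\ne\kappa'$ there is no CP symmetry at all. Every symmetry must preserve, under conjugation, the span $\mathcal W$ of the $D_p$ with $p\in\mathcal S$, since this is an eigenspace of the quartic form. Let $\Gamma$ be the group of unitary symmetries modulo phases.

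The complexified Lie algebra of $\Gamma$ is $G$-invariant, so it is spanned by the $D_p$ with $p$ in a union of $H$-orbits. For independent $p$ and $q$, the commutator $[D_p,D_q]$ is a non-zero multiple of $D_{p+q}$. If one orbit occurs, then both do. In that case $\Gamma=PU(7)$, which does not preserve $\mathcal W$. Hence $\Gamma$ is finite.

The normalizer of $E$ in $\Gamma$ has order $49\cdot24$. A proper subgroup of a finite 7-group is properly contained in its normalizer, so $E$ is a Sylow 7-subgroup of $\Gamma$. If $T$ were a CP symmetry, $TET^{-1}$ would be another one. By Sylow's theorem, $\gamma T$ would normalize $E$ for some $\gamma\in\Gamma$. Its matrix $g$ would have determinant $-1$ and preserve $\mathcal S$, contradicting (\ref{chiral}).

This violation is present in the neutral sector. A quartic potential is the sum of a Hermitian form in the $SU(2)$-triplet products of two doublets and one in the singlet products. Neutral configurations determine the first form and do not see the second. The sum $\sum_{\mathcal S}|R_p|^2$ equals $6R_0^2$ when $w$ is an eigenvector of a $D_p$ with $p\in\mathcal S$, and vanishes when $p\in\mathcal S'$. So the invariant triplet forms account for at least two of the three quartic parameters in (\ref{V7}). The singlet form must then be a multiple of the $U(7)$-invariant one. A CP symmetry of the neutral part would thus be a symmetry of all of $V$.

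So $G$ allows explicit CP violation in the neutral sector, while none of its CP-conserving potentials breaks CP spontaneously. This proves D.

\section{Summary}

We have determined how far the Higgs-basis test, and the conjectured link between the two forms of CP violation, can be trusted:
\begin{itemize}
\item For real potentials with $N\le3$, the test decides spontaneous CP violation exactly. For every $N\ge4$ it can fail on a CP-conserving global minimum.
\item For $N=3$, every symmetry that forbids explicit CP violation leads to the $\mathbb Z_4$ or the $A_4$ potential. All their neutral stationary points pass the test, apart from one accidental flat direction.
\item Part (I) of the Branco--Ivanov conjecture fails for every $N\ge4$, and part (II) fails for $N=7$.
\end{itemize}
We have not decided part (II) for $N=4,5,6$. In our seven-doublet example, imposing CP enlarges the family symmetry to $U(7)$. Whether (II) holds for groups that can be combined with CP without such an enlargement also remains open.

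\end{document}
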